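\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\om}{\omega}
\renewcommand{\phi}{\varphi}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{rk}[definition]{Remark}
\newtheorem{thm}{Theorem}
\newtheorem*{gromov}{Two-ball theorem}

\title{A short proof of Opshtein's theorem on\\ smooth maximal packings of $\P^2$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Opshtein's description of the intersections between the balls
of a smooth maximal symplectic packing of $\P^2$. It is based on one explicit Hamiltonian
and makes no use of the solution of the packing problem. The case of two balls, and the
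non-existence of such packings by more than three equal balls, need no pseudo-holomorphic
curves at all. We also determine in which sense the intersection patterns are generic.
\end{abstract}

\section{Introduction.}
The sizes of the balls that can be packed symplectically in $\P^2$ are known through the
work of Gromov \cite{gromov}, McDuff--Polterovich \cite{mcpo} and Biran \cite{biran}.
When these sizes are maximal the balls are forced to touch, and Biran asked what their
contact set looks like \cite[\S3]{icm}. Opshtein answered this question for balls that are
smooth up to the boundary \cite[Theorem 1]{op}, and later applied his answer to isotopies
of packings \cite{op2}. The purpose of this paper is to prove his theorem by simpler means.

We normalize the Fubini--Study form $\om$ so that lines have area $1$. The ball of
\emph{capacity} $a$ is $B(a):=\{\pi|z|^2\le a\}\subset\C^2$; our $a$ corresponds to
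$r^2$ in \cite{op}.

\begin{definition}
A packing of $\P^2$ is a family of symplectic embeddings
$\phi_i:\operatorname{Int}B(a_i)\to\P^2$, $1\le i\le k$, with disjoint images. It is
\emph{maximal} if no packing exists once any one of the $a_i$ is increased. It is
\emph{smooth} if every $\phi_i$ extends to a smooth embedding of $B(a_i)$. In that case
its balls are the closed sets $B_i:=\phi_i(B(a_i))$. The \emph{Hopf discs} of $B_i$ are the
images of the sections of $B(a_i)$ by complex lines through $0$, and its \emph{Hopf
circles} are their boundaries.
\end{definition}

As in \cite{op}, a \emph{Hamiltonian perturbation} moves each ball by a Hamiltonian isotopy
of its own, the interiors staying disjoint at all times. It preserves the capacities, and
therefore maximality.

\begin{thm}[Opshtein]\label{main}
Every smooth maximal packing of $\P^2$ by two or three balls has the following intersection
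pattern after an arbitrarily $C^\infty$-small Hamiltonian perturbation.
\begin{itemize}
\item[a.] Two balls: their intersection is exactly one common Hopf circle.
\item[b.] Three equal balls: the intersection of any two is exactly one common Hopf circle.
\item[c.] Three balls, not all equal: the two smaller ones are disjoint, and each of them
meets the largest in exactly one common Hopf circle.
\end{itemize}
Moreover:
\begin{itemize}
\item[d.] No maximal packing of $\P^2$ by four or more equal balls is smooth.
\end{itemize}
\end{thm}

In \cite{op} the patterns a--c are called generic, and theorem \ref{main} is the form in
which this is proved there. The introduction of that paper asks more of a generic property,
namely that it hold on an open dense set, and proposes the Hausdorff topology as a possible
choice. We prove this stronger assertion too, but the topology has to be chosen
differently: for the Hausdorff topology it is false. The $C^\infty$ topology below is that
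of the maps $z\mapsto\phi_i(\sqrt{a_i}\,z)$ on $B(1)$, so the capacities are allowed to vary.

\begin{thm}\label{generic}
In each of the three classes of smooth maximal packings a, b, c, the packings with the
stated pattern contain an open dense set for the $C^\infty$ topology. For the Hausdorff
topology they form a dense set with empty interior.
\end{thm}

Let us compare our proof of theorem \ref{main} with the original one, which is the only one
we know. The principle that non-removable intersections contain characteristics comes from
Sullivan's theory of cycles \cite{sullivan}, through Laudenbach--Sikorav \cite{lasi} and
Paternain--Polterovich--Siburg \cite{pps}; its relevance to two balls is pointed out in
\cite{icm}. From \cite{op} we keep this strategy, together with the elementary observations
that three smooth balls have no common point and that a common Hopf circle spans a sphere
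(section \ref{spheres}). There are two simplifications.

The first is that the maximal capacities are no longer an input. In \cite{op} they are taken
from the solution of the packing problem. In particular, part d is derived from
\cite{mcpo} and \cite{biran}, hence ultimately from Seiberg--Witten theory, with one
argument for $5\le k\le8$ and another for the remaining $k$. Here the capacities are read off
from the contact set, and part d becomes a volume count valid for all $k$. Parts a and d use
only calculus and the homology of $\P^2$. Parts b and c use in addition the following
classical result, on which \cite{op} relies as well.

\begin{gromov}[Gromov \cite{gromov}; see {\cite[Theorem C]{icm}} for this formulation]
If $a+a'\ge1$, the images of any two symplectic embeddings of the closed balls $B(a)$ and
$B(a')$ into $\P^2$ intersect.
\end{gromov}

The second simplification concerns the perturbation. In \cite{op} its Hamiltonian is
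assembled from local sections of the Hopf fibration by a partition of unity. Here it is a
single integral, the usual solution of the homological equation in the method of averaging
(see \cite{apb} for that method applied to periodic Reeb flows). The formula also controls
the flow near the circles that survive, where the direction of the vector field on the
contact set is not enough to conclude. This control is what makes theorem \ref{generic}
accessible. The results of \cite{op} on packings with singular points are not discussed here.

Section \ref{examples} fixes the notation and recalls the basic examples. Theorem
\ref{main} is proved in section \ref{proof}. Section \ref{open}, on which that proof does not
depend, is devoted to theorem \ref{generic}.

\section{Smooth balls and examples of maximal packings.}\label{examples}
\paragraph{The chart of a ball.}
A symplectic embedding $\phi$ of $B(a)$ extends symplectically to a slightly larger open
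ball. Indeed, for any smooth extension the form $\phi^*\om-\om_{\rm st}$ vanishes on $B(a)$,
and so does its radial primitive; Moser's method therefore corrects the extension near
$B(a)$ without changing it on $B(a)$. We identify the image $V$ of the extension with an
open ball of $\C^2$ and put
\[
u(z):=\pi|z|^2-a,\qquad \theta_s(z):=e^{2\pi\sqrt{-1}\,s}z\qquad(z\in V).
\]
Thus the ball is $B=\{u\le0\}$ and its boundary is $S=\{u=0\}$. With the convention
$dH=\om(\cdot,X_H)$, the flow of $X_u$ is $\theta_s$. Its orbits on $S$ are the Hopf
circles, oriented as boundaries of the Hopf discs. For a ball $B_i$ of a packing we write
$u_i$ and $S_i$. Note that a Hopf disc has area $a$, that $B$ has volume $a^2/2$, and that
$\P^2$ has volume $1/2$.

\paragraph{Karshon's packings (appendix to \cite{mcpo}).}
Use homogeneous coordinates $[x_1:x_2:x_3]$ with $\sum|x_i|^2=1$. For $0<a_i<1$ the set
$B_i=\{|x_i|^2\ge1-a_i\}$ is a smooth ball of capacity $a_i$, with $u_i=1-a_i-|x_i|^2$. Since
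\[
u_1+u_2=(1-a_1-a_2)+|x_3|^2,
\]
the balls $B_1$ and $B_2$ are disjoint if $a_1+a_2<1$, and touch along one circle if
$a_1+a_2=1$. This gives smooth packings with capacities $(a,1-a)$ and $(a,1-a,1-a)$ for
$1/2\le a<1$. They are maximal by the two-ball theorem, so none of the classes a, b, c is
empty.

\section{Intersections in smooth maximal packings.}\label{proof}
We first remove all the contact points of a ball that do not lie on a full Hopf circle of
contact. We then see which circles can remain, and theorem \ref{main} follows.

\subsection{Pushing a ball off a closed set by averaging.}\label{averaging}
Let $B$ be a smooth ball, $F\subset\P^2$ a closed set disjoint from its interior, and $Z$ the
union of the Hopf circles of $B$ contained in $F$. A \emph{gap function} is a smooth function
$f\ge0$ with compact support in $V$ such that
\[
f\le u\ \text{ on }F\cap V,\qquad f>0\ \text{ on }S\setminus F.
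\]
For example, take a smooth non-negative function with zero set $F$ and cut it off away
from $B$. Given a gap function, define
\[
\bar f:=\int_0^1f\circ\theta_s\,ds,\qquad h:=\int_0^1s\,f\circ\theta_s\,ds .
\]
Both functions have compact support in $V$, and $Z=S\cap\{\bar f=0\}$. Let $\psi_t$ be the
Hamiltonian flow of $h$, extended to $\P^2$ by the identity.

\begin{lemma}\label{push}
For all small $t>0$, the map $\psi_t$ fixes $Z$ pointwise,
\begin{equation}\label{gain}
u\ge\tfrac t2\,\bar f\quad\text{on }\psi_t(F)\cap V,
\end{equation}
and $\psi_t^{-1}(B)\cap F=Z$.
\end{lemma}

\begin{proof}
Write $X:=X_h$. Integration by parts gives $dh(X_u)=f-\bar f$, that is,
\[
du(X)=\bar f-f .
\]
A function $g\ge0$ on $\C^2$ whose Hessian is bounded by $m>0$ satisfies Glaeser's inequality
$|\nabla g|^2\le2mg$ \cite{glaeser}, because
$0\le g(z-\nabla g(z)/m)\le g(z)-|\nabla g(z)|^2/(2m)$. So there is a constant $K$ with
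$|\nabla g|^2\le Kg$ for $g=f,\bar f,h$. As $h\le\bar f$, we get $|X|^2\le K\bar f$. Hence $X$
vanishes on $Z$, and
\[
|df(X)|\le K\sqrt{f\bar f}\le K^2f+\tfrac14\bar f,\qquad |d\bar f(X)|\le K\bar f .
\]
Put $\kappa:=1+K^2$ and let $0\le t\le1/\kappa$, so that $tK\le1/2$. For $y\in F\cap V$,
consider
\[
E(t):=\big(u-(1-\kappa t)f-\tfrac t2\bar f\,\big)(\psi_t(y)).
\]
We have $E(0)=u(y)-f(y)\ge0$, and the preceding bounds give
\[
E'(t)=K^2f+\tfrac12\bar f-(1-\kappa t)\,df(X)-\tfrac t2\,d\bar f(X)\ge0 .
\]
Thus $E(t)\ge0$, which proves (\ref{gain}). Finally, let $t>0$, $y\in F$ and
$\psi_t(y)\in B$. By (\ref{gain}), both $u$ and $\bar f$ vanish at $\psi_t(y)$. This point
therefore lies in $Z$ and is fixed by the flow, so $y\in Z$. The inclusion
$Z\subset\psi_t^{-1}(B)\cap F$ is clear.
\end{proof}

\subsection{Common Hopf circles.}\label{spheres}
The next two lemmas are essentially contained in \cite[\S\S3.2--3.3]{op}; we include their
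proofs. Let $B_1,\dots,B_k$ be any smooth packing, and note that $B_i\cap B_j=S_i\cap S_j$
for $i\ne j$.

\begin{lemma}\label{tangent}
Two balls are tangent wherever they meet, and no point lies in three balls. A Hopf circle of
$B_j$ contained in the union of the other balls is a Hopf circle of one of them, with the
opposite orientation.
\end{lemma}

\begin{proof}
At a point of $B_i\cap B_j$ the tangent half-spaces $\{du_i<0\}$ and $\{du_j<0\}$ are
disjoint, so $du_i$ is a negative multiple of $du_j$. Three non-zero covectors cannot be
pairwise negative multiples of each other, so there is no triple point. The closed sets
$B_i\cap B_j$, $i\ne j$, are thus pairwise disjoint, and a Hopf circle of $B_j$ covered by
them lies in a single one. Along that circle $X_{u_i}$ is a negative multiple of $X_{u_j}$.
\end{proof}

\begin{lemma}\label{sphere}
If $B_i$ and $B_j$ have a common Hopf circle, then $a_i+a_j=1$ and they have no other.
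\end{lemma}

\begin{proof}
The two Hopf discs bounded by the circle induce opposite orientations on it. They form an
oriented sphere $\Sigma$, whose area $a_i+a_j$ must be an integer. Comparing volumes gives
$a_i^2+a_j^2\le1$, so this integer is $1$ and $\Sigma$ is homologous to a line. A second
common circle would give a second such sphere. It would meet $\Sigma$ only at the centres of
the two balls, at each of which the spheres cross like two complex lines. Their intersection
number would be $2$ instead of $1$.
\end{proof}

Call a smooth packing \emph{reduced} if the intersection of any two of its balls is either
empty or a single common Hopf circle.

\begin{cor}\label{reduce}
Every smooth packing becomes reduced after an arbitrarily $C^\infty$-small Hamiltonian
perturbation.
\end{cor}

\begin{proof}
For $j=1,\dots,k$ in turn, apply lemma \ref{push} to $B_j$ and to the union $F$ of the other
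balls in their current position, and replace $\phi_j$ by $\psi_t^{-1}\circ\phi_j$ with $t>0$
small. The interiors remain disjoint during this motion. The new ball meets $F$ in a union
of its own Hopf circles, so by lemmas \ref{tangent} and \ref{sphere} each $B_i\cap B_j$ is now
empty or a single common Hopf circle. For $i<j$, neither $B_i$ nor $B_j$ is moved again.
\end{proof}

\subsection{Maximal packings: proof of theorem \ref{main}.}
By corollary \ref{reduce} we may assume that our smooth maximal packing is reduced. Then:
\begin{itemize}
\item[(i)] if $B_i$ meets $B_j$, then $a_i+a_j=1$, by lemma \ref{sphere};
\item[(ii)] every ball meets another one, since a closed ball disjoint from the others could
be enlarged inside its chart.
\end{itemize}

\paragraph{Proof of theorem \ref{main}.a.}
The two balls meet by (ii), and the packing is reduced.\qed

\paragraph{Proof of theorem \ref{main}.b.}
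By (i) and (ii) the common capacity is $1/2$. Any two of the balls then meet by the two-ball
theorem.\qed

\paragraph{Proof of theorem \ref{main}.c.}
Let $a_1$ be the largest capacity and $i\in\{2,3\}$. The ball $B_i$ meets some other ball
$B_j$, so $a_1+a_i\ge a_j+a_i=1$. By the two-ball theorem $B_i$ meets $B_1$, and $a_i=1-a_1$
by (i). Since the capacities are not all equal, $a_2=a_3<a_1$. Thus $a_2+a_3<1$, and $B_2$ is
disjoint from $B_3$ by (i).\qed

\paragraph{Proof of theorem \ref{main}.d.}
Suppose that there are $k\ge4$ equal balls. By (i) and (ii) their capacity is $1/2$, so each
occupies a quarter of the volume of $\P^2$. Hence $k=4$, and the complement of the balls is
empty, being open and of volume zero. Every point of $S_1$ is a limit of points outside
$B_1$, so it lies in $B_2\cup B_3\cup B_4$. The $3$-sphere $S_1$ is then a union of at most
three Hopf circles, which is absurd.\qed

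\begin{rk}\rm
Since no packing numbers are involved, part d extends to $\P^n$, $n\ge2$: no maximal packing
by $k\ge2^n$ equal balls is smooth. Indeed, in the lemmas above only the uniqueness of the
common circle needs dimension four. So (i) and (ii) still hold after perturbation, the
capacity is $1/2$, and the balls cover $\P^n$. As there is no triple point, the connected
hypersurface $S_1$ lies in a single $S_j$, $j\neq1$, and so equals it. Then $B_1\cup B_j$ is
open and closed, which leaves no room for a third ball.
\end{rk}

\section{Genericity of the intersection patterns.}\label{open}
To obtain an open set of packings, we make the balls separate quadratically from their common
circles, as they do in Karshon's examples. It suffices to choose the gap function well.

\subsection{Non-degenerate contacts.}
Call a reduced packing \emph{non-degenerate} if, whenever $i<j$ and $C=B_i\cap B_j$ is not
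empty, the Hessian of $u_j|_{S_i}$ at each $p\in C$ is positive on $T_pS_i\setminus T_pC$.
Here $u_j$ may be replaced by any other defining function of $B_j$, since two of them differ
by a positive factor.

\begin{lemma}\label{nondeg}
In corollary \ref{reduce}, the perturbed packing can be taken non-degenerate.
\end{lemma}

\begin{proof}
Consider the step at which $B=B_j$ is moved, with the notation of section \ref{averaging}.

\emph{The gap function.} For $i\ne j$, let $g_i$ be a smooth function on $\P^2$, equal to
$u_i$ near $B_i$ and positive outside $B_i$. The product $g:=\prod_{i\ne j}g_i$ is
non-positive on $F$, non-negative on $S$ and positive on $S\setminus F$. Let
$N\subset V\setminus\{0\}$ be a compact shell around $S$ and $\rho:N\to S$ the radial
projection. For some $L>0$ we have $|g\circ\rho-g|\le L|u|$ on $N$, so $g\circ\rho\le Lu$ on
$F\cap N$. If $\beta:V\to[0,1]$ is a cut-off function supported in $N$ and equal to $1$ near
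$S$, then $f:=\beta\cdot(g\circ\rho)/L$ is a gap function. Near a common Hopf circle $C$ of
$B$ and $B_i$, the function $f|_S$ is the product of $u_i|_S$ and a smooth positive function,
because $C$ meets no third ball.

\emph{Its average is non-degenerate.} The non-negative functions $f$ and $\bar f$ vanish on
$C$, so their Hessians along $C$ are well defined and non-negative. We claim that
$\operatorname{Hess}_p\bar f(\xi,\xi)>0$ for $p\in C$ and $\xi\in T_pS\setminus T_pC$.
Suppose not. This number is the average of
$\operatorname{Hess}_{\theta_sp}f(\theta_s\xi,\theta_s\xi)$, which must then vanish for
every $s$. Let $A\subset S$ be the annulus swept out by the Hopf circles through a short arc
tangent to $\xi$ at $p$. Then $f|_A$, and hence $u_i|_A$, vanishes along $C$ together with its
first and second derivatives.

The surface $A$ is Lagrangian, because it lies in $\{u=0\}$ and is tangent to $X_u$. So $\om$
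identifies the component of $X_{u_i}$ normal to $A$ with $d(u_i|_A)$, and this component
vanishes along $C$ together with its first derivatives on $A$. Therefore the linearized flow
of $X_{u_i}$ along its orbit $C$ preserves $\Lambda:=TA|_C$. The same is obviously true of
$X_u$. In the chart of either ball, $\Lambda$ is thus a loop of Lagrangian planes of the form
$s\mapsto e^{2\pi\sqrt{-1}\,s}\Lambda_0$ in $\C^2$, and it has Maslov index $4$ on each of the
two Hopf discs. These two indices add up to $2\langle c_1(\P^2),\Sigma\rangle$, where $\Sigma$
is the union of the discs \cite[Appendix C.3]{mcsa}. But $\Sigma$ is homologous to a line, so
$8=6$. This contradiction proves the claim.

\emph{Conclusion.} The hypersurface $\psi_t(S_i)$ contains $C$, and is tangent to $S$ along
$C$ by lemma \ref{tangent}. On it we have $u\ge\frac t2\bar f$ near $C$ by (\ref{gain}), and
both sides vanish on $C$. By the claim, the Hessian of $u|_{\psi_t(S_i)}$ along $C$ is positive
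off $TC$. This is the required condition, since $u\circ\psi_t$ defines the new ball
$\psi_t^{-1}(B)$.
\end{proof}

\subsection{Openness: proof of theorem \ref{generic}.}
Fix one of the classes a, b, c, and let $\mathcal G$ be the set of its non-degenerate reduced
packings. These have the stated pattern by the proof of theorem \ref{main}. By lemma
\ref{nondeg}, $\mathcal G$ is dense for the $C^\infty$ topology, and so for the Hausdorff
topology too.

\paragraph{$\mathcal G$ is open for the $C^\infty$ topology.}
Let $(B_i)\in\mathcal G$ and let $(B_i')$ be a nearby packing of the same class. Disjoint
balls remain disjoint, so consider $i<j$ such that $B_i\cap B_j$ is a circle $C$. The
capacities found in the proof of theorem \ref{main} show that $a_i'+a_j'=1$ (in class c, the
largest ball remains the largest). Hence $B_i'$ and $B_j'$ have a common Hopf circle $C'$:
otherwise lemma \ref{push} would separate them, against the two-ball theorem.

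Identify $S_i$ and $S_i'$ with $\partial B(1)$ by the rescaled embeddings. Trivialize the Hopf
fibration near $C$ as $T=\Delta\times\R/\Z$, where $\Delta$ is a small closed Euclidean disc.
Let $v$ and $v'$ be the non-negative functions on $T$ obtained by restricting to $S_i$ and
$S_i'$ the signed distances to $S_j$ and $S_j'$ respectively. If $\Delta$ is small, $v$ has
positive definite Hessian on every disc $\Delta\times\{s\}$. If the two packings are close
enough, then $B_i'\cap B_j'\subset T$ by compactness, and $v'$ is $C^2$-close to $v$, so it
also has positive definite Hessian on these discs. It therefore has at most one zero on each
of them. Since $C'\subset T$ meets them all, $B_i'\cap B_j'=C'$, and this contact is
non-degenerate.

\paragraph{The patterns have empty interior for the Hausdorff topology.}
Take a packing with the stated pattern, numbered so that $B_1\cap B_2$ is a circle $C$. Let
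$U$ be a small connected open neighbourhood of a point of $C$ which meets no third ball. The
set $U\setminus C$ is connected, so some Hamiltonian isotopy $(\chi_t)_{t\in[0,1]}$ with
compact support $Q\subset U\setminus C$ carries a point of $B_1\cap Q$ into $B_2$. Let $\tau$
be the first time at which $\chi_t(B_1\cap Q)$ meets $B_2$. Then $\tau>0$, and
$\chi_t(B_1)\cap B_2=C$ for $t<\tau$. Overlapping of the interiors is an open condition on
$t$, so they are still disjoint at time $\tau$. Replacing $B_1$ by $\chi_\tau(B_1)$, we get a
packing of the same class in which the intersection of the first two balls strictly contains
$C$. It is arbitrarily Hausdorff-close to the original one when $U$ is small.\qed

\end{document}
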